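\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=0ex,itemsep=0ex,parsep=0.4ex}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tpw}{tpw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf\Large Optimal Exponents for Tree-Partitions and\\ Tree-Decompositions of Given Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
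\maketitle

\begin{abstract}
Graphs with treewidth $k$ and maximum degree $\Delta$ have tree-partitions of width $O(k\Delta)$ [Ding and Oporowski 1995]. They also have tree-decompositions of width $O(k\Delta^2)$ with each vertex in at most two bags [Bodlaender 1999]. Both bounds are tight, the second by a recent result of Distel, Kaul, Kaul and Wood. We extend each theorem to a trade-off with optimal exponents. First, for every $c\geq1$, such a graph is contained in $H\boxtimes K_m$ with $\tw(H)\leq c$ and $m\in O(k\Delta^{1/c})$. For fixed $c$ this is tight for all $k>c$ and $\Delta\geq3$. Second, for every $s\geq2$, such a graph has a tree-decomposition of width $O(k\Delta^{s/(s-1)})$ with each vertex in at most $s$ bags. The exponent cannot be lowered for any $s$, whatever the dependence on $k$. For $s\geq 8\log\Delta+30$ we show that the optimal width is $\Theta(k+k\Delta/s)$. As applications, we find the optimal order of clustering for colourings of these graphs with any fixed number of colours, and we reduce the $O(k\Delta)$ bounds on their queue-number and nonrepetitive chromatic number to $O(k\log\Delta)$.
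\end{abstract}

\section{Introduction}
\label{Intro}

\subsection{Tree-Decompositions}

Graphs are finite and simple, logarithms are binary, and implicit constants are absolute unless stated otherwise. We write \defn{$\Delta(G)$} for the maximum degree of a graph $G$, and \defn{$N_G(S)$} for the set of vertices outside $S$ with a neighbour in $S$. In a rooted tree, the root has depth $0$, and each node is its own ancestor and descendant.

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree $T$, so that the bags containing any given vertex index a non-empty subtree, and any two adjacent vertices share a bag. Its \defn{width} is $\max_x|B_x|-1$, and the \defn{treewidth} $\tw(G)$ is the least possible width. A vertex that lies in exactly $s$ bags has \defn{spread} $s$, and the \defn{spread} of the tree-decomposition is the largest spread of a vertex.

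A tree-decomposition of minimum width may carry a vertex through arbitrarily many bags. Ding and Oporowski~\cite{DO95} showed that for graphs of bounded degree this can be avoided at a bounded cost in width. The cost is now known in the most restrictive settings, namely tree-partitions and spread $2$, and also when the spread may be as large as the degree. This paper determines how the cost depends on the maximum degree between these extremes.

\subsection{Tree-Partitions}

Let $(B_x:x\in V(T))$ be a partition of $V(G)$ indexed by a rooted tree $T$. We call it a \defn{tree-partition with reach $c$} if, whenever an edge of $G$ joins $B_x$ and $B_y$, one of $x,y$ is an ancestor of the other and $\dist_T(x,y)\leq c$. Its \defn{width} is $\max_x|B_x|$. For $c=1$ these are the tree-partitions of Seese~\cite{Seese85} and Halin~\cite{Halin91}. The central result about them is the following theorem, which Ding and Oporowski attribute to their referee. The constant is due to Distel, Kaul, Kaul and Wood~\cite{DKKW}, who also survey its many applications.

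\begin{thm}[\cite{DO95,DKKW}]
\label{Classical}
For all integers $k,\Delta\geq1$, if $\tw(G)\leq k-1$ and $\Delta(G)\leq\Delta$, then $G$ has a tree-partition with reach $1$ and width at most $k(8\Delta-3)$.
\end{thm}

Wood~\cite{Wood09} showed that the order $k\Delta$ is necessary. Our first result says that reach $c$ replaces $\Delta$ by its $c$-th root. Here $H\boxtimes K_m$ is obtained from $H$ by replacing each vertex by an $m$-clique and each edge by a complete bipartite graph, and \defn{contained in} means isomorphic to a subgraph of.

\begin{thm}
\label{Reach}
For all integers $k,\Delta,c\geq1$, if $\tw(G)\leq k-1$ and $\Delta(G)\leq\Delta$, then $G$ has a tree-partition with reach $c$ and width at most $8k\Delta^{1/c}$, in which each node has at most $4\Delta^{1/c}$ children. In particular, $G$ is contained in $H\boxtimes K_m$, where
\[\tw(H)\leq c\qquad\text{and}\qquad m\leq 8k\Delta^{1/c}.\]
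\end{thm}

Campbell et al.~\cite{UTW} defined the \defn{$c$-tree-partition-width} $\tpw_c(G)$, which equals the least $m$ such that $G$ is contained in $H\boxtimes K_m$ for some $H$ with $\tw(H)\leq c$. For fixed $c\geq2$ and large $k$, we know of no earlier bound in terms of $k$ and $\Delta$ that beats the $O(k\Delta)$ inherited from Theorem~\ref{Classical}. The closest result is by Dvo\v{r}\'ak and Wood~\cite{DW}, who obtain $H$ of tree-depth $c$ with $m\leq k^{1-1/c}|V(G)|^{1/c}$. The bound in Theorem~\ref{Reach} is independent of $|V(G)|$. For example, taking $c=\ceil{\log\Delta}$ gives $m\leq 16k$.

A vertex-colouring has \defn{clustering} $m$ if every monochromatic connected subgraph has at most $m$ vertices. Alon, Ding, Oporowski and Vertigan~\cite{ADOV03} used Theorem~\ref{Classical} to obtain $2$-colourings with clustering $O(k\Delta)$. Since the graph $H$ in Theorem~\ref{Reach} is properly $(c+1)$-colourable, we obtain $(c+1)$-colourings with clustering $8k\Delta^{1/c}$. Even this weaker conclusion is best possible.

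\begin{thm}
\label{ReachLower}
For all integers $c\geq1$, $k\geq c+1$ and $\Delta\geq3$, there is a graph $G$ with $\tw(G)\leq k$, $\Delta(G)\leq\Delta$ and
\[\tpw_c(G)\in\Omega(k\Delta^{1/c}/c^2).\]
If $\Delta\geq216(c+1)^2$, then moreover every $(c+1)$-colouring of $G$ has a monochromatic connected subgraph with $\Omega(k\Delta^{1/c}/c^2)$ vertices.
\end{thm}

The hypothesis $k\geq c+1$ is necessary, since $\tpw_c(G)\leq1$ when $\tw(G)\leq c$. So for each fixed $c$, Theorems~\ref{Reach} and~\ref{ReachLower} determine the largest $c$-tree-partition-width up to a constant factor, for all $k$ and all $\Delta\geq3$.

The least reach of a tree-partition of width $1$ (with non-empty parts) is the \defn{treebandwidth}, studied by Jacob, Lochet and Paul~\cite{JLP}. Through this parameter, Theorem~\ref{Reach} exponentially improves the dependence on $\Delta$ in two standard applications of Theorem~\ref{Classical}. The definitions are recalled in Section~\ref{Consequences}.

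\begin{cor}
\label{Logarithmic}
Every graph with treewidth $k$ and maximum degree $\Delta\geq2$ has treebandwidth, queue-number and nonrepetitive chromatic number $O(k\log\Delta)$.
\end{cor}

Theorem~\ref{Classical} gives $O(k\Delta)$ for each of these parameters~\cite{JLP,DMW05,BW08}. The bounds that do not involve $\Delta$ are exponential in $k$: they are $2^k-1$ for the queue-number~\cite{Wiechert17}, and $4^k$ for the nonrepetitive chromatic number~\cite{KP08}.

\subsection{Tree-Decompositions with Given Spread}

Let \defn{$W(k,\Delta,s)$} be the least integer $w$ such that every graph $G$ with $\tw(G)\leq k$ and $\Delta(G)\leq\Delta$ has a tree-decomposition with width at most $w$ and spread at most $s$. Throughout, $k\geq1$, $\Delta\geq3$ and $s\geq2$ in this notation.

The case $s=2$ concerns \defn{domino treewidth}~\cite{BE97,DO95}. Bodlaender~\cite{Bod99} proved that $W(k,\Delta,2)\in O(k\Delta^2)$, and Distel et al.~\cite{DKKW} gave a matching lower bound. At the other extreme, Wood~\cite{Wood25} obtained width $14k+13$ with each vertex $v$ of spread at most $\deg(v)+1$. Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} showed that the infimum of the possible coefficients of $k$ is $3$ when spread $O(\deg(v)+1)$ is allowed. In between, Distel et al.~\cite{DKKW} achieved width $O(k\Delta)$ with spread $2^{O(k)}$. For fixed $s\geq3$ and arbitrary $k$, these results leave the exponent of $\Delta$ anywhere between $1$ and $2$. We show that it is $s/(s-1)$.

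\begin{thm}
\label{SpreadUpper}
For all integers $k,\Delta\geq1$ and $s\geq2$, if $\tw(G)\leq k-1$ and $\Delta(G)\leq\Delta$, then $G$ has a tree-decomposition with spread at most $s$ and width less than $20k\Delta^{s/(s-1)}$.
\end{thm}

\begin{thm}
\label{SpreadLower}
For all integers $s\geq2$, $t\geq1$, $k\geq4st$ and $\Delta\geq3$,
\[W(k,\Delta,s)\in\Omega\Big(\frac{k\Delta^{\alpha}}{s^{10}t^3}\Big),\qquad\text{where}\quad\alpha:=1+\frac{1}{s-1+1/t}.\]
\end{thm}

Since $\alpha\to s/(s-1)$ as $t\to\infty$, there is no $s\geq2$, $\epsilon>0$ and function $g$ such that $W(k,\Delta,s)\leq g(k)\Delta^{s/(s-1)-\epsilon}$ for all $k$ and $\Delta$. For instance, the optimal exponent is $\frac32$ for spread $3$, and $\frac43$ for spread $4$. As a by-product, no constant spread guarantees width $O_k(\Delta)$, a possibility raised in~\cite{DKKW}. On the other hand, by Theorem~\ref{SpreadUpper}, spread $\ceil{\log\Delta}+1$ gives width $O(k\Delta)$ for every $k$.

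For larger spread, the width can be sublinear in $\Delta$. The next result makes no assumption on the maximum degree. Up to the constants, its case $p=1$ is the theorem of Wood~\cite{Wood25} mentioned above.

\begin{thm}
\label{LargeSpread}
For all integers $k,p\geq1$, every graph $G$ with $\tw(G)\leq k-1$ has a tree-decomposition with width less than $225kp$, in which each vertex $v$ has spread at most $2\deg(v)/p+4\log p+15$.
\end{thm}

These results combine to describe the trade-off for every value of the spread.

\begin{cor}
\label{Summary}
If $s\geq8\log\Delta+30$, then $W(k,\Delta,s)\in\Theta(k+k\Delta/s)$. Moreover, there is a constant $C$ such that for all $s\geq2$ and $k\geq C\log^2\Delta$, the value $W(k,\Delta,s)$ is within a factor polylogarithmic in $\Delta$ of
\[k+\frac{k}{s}\,\Delta^{s/(s-1)}.\]
\end{cor}

The table below compares the old and new upper bounds.

\begin{center}
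\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccl}
\hline
spread & width & reference\\
\hline
$2$ & $O(k\Delta^2)$ & Bodlaender~\cite{Bod99}\\
$2^{O(k)}$ & $O(k\Delta)$ & Distel et al.~\cite{DKKW}\\
$\Delta+1$ & $O(k)$ & Wood~\cite{Wood25}\\
\hline
any $s\geq2$ & $O(k\Delta^{s/(s-1)})$ & Theorem~\ref{SpreadUpper}\\
any $s\geq8\log\Delta+30$ & $O(k+k\Delta/s)$ & Theorem~\ref{LargeSpread}\\
\hline
\end{tabular}
\end{center}

Section~\ref{PartitionProofs} proves Theorems~\ref{Reach}, \ref{ReachLower} and~\ref{SpreadUpper} and Corollary~\ref{Logarithmic}. Section~\ref{SpreadLowerSection} proves Theorem~\ref{SpreadLower}. Section~\ref{LargeSpreadSection} proves Theorem~\ref{LargeSpread} and Corollary~\ref{Summary}.

\section{Tree-Partition Proofs}
\label{PartitionProofs}

We start with a weighted form of the standard separator lemmas used in~\cite[Lemmas~8 and~9]{DKKW}. For a function $\omega$ on $V(G)$ and a set or subgraph $X$, let $\omega(X)$ be the sum of $\omega$ over the vertices in $X$.

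\begin{lem}
\label{Separator}
Let $G$ be a non-empty graph with $\tw(G)\leq k-1$, let $\omega:V(G)\to\mathbb{R}_{\geq0}$, and let $b\geq1$ be an integer. Then there is a set $Y\subseteq V(G)$ with $1\leq|Y|\leq(2b-1)k$, such that each component $C$ of $G-Y$ satisfies $\omega(C)\leq\omega(G)/(b+1)$ and $|N_G(V(C))|\leq2k$.
\end{lem}

\begin{proof}
Take a tree-decomposition of $G$ with bags of size at most $k$, indexed by a rooted tree $T$. Place the weight of each vertex at the highest node whose bag contains it. Let $\tau:=\omega(G)/(b+1)$. While the remaining tree has weight greater than $\tau$, mark a deepest node whose remaining subtree has weight greater than $\tau$, and delete that subtree. At most $b$ nodes are marked, and removing the marked nodes from $T$ leaves components of weight at most $\tau$.

Let $Z$ be the closure of the set of marked nodes under lowest common ancestors. Then $|Z|\leq2b-1$, and each component of $T-Z$ has at most two neighbours in $Z$. Let $Y$ be the union of the bags indexed by $Z$. The bags meeting a component $C$ of $G-Y$ lie in one component $T'$ of $T-Z$. So $\omega(C)\leq\tau$, and $N_G(V(C))$ is covered by the bags at the neighbours of $T'$ in $Z$. Finally, if $Y=\emptyset$ then replace $Y$ by any one vertex.
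\end{proof}

The proof of the next lemma follows the recursion in~\cite[Lemma~10]{DKKW}, which is essentially the case $c=1$. There, the neighbours of each part are placed in the very next step. Here, each such neighbour receives a deadline, and carries a weight that is multiplied by $\lambda=\Delta^{1/c}$ at each step. One weighted separator then controls all the deadlines at once, which keeps the constant independent of $c$.

\begin{lem}
\label{Deadlines}
Let $k,c\geq1$ be integers and let $\lambda\geq1$ be real. Let $G$ be a non-empty graph with $\tw(G)\leq k-1$ and $\Delta(G)\leq\lambda^c$. Let $S\subseteq V(G)$ and $d:S\to\{1,\dots,c\}$ satisfy
\[\sum_{v\in S}\lambda^{-d(v)}\leq4k.\]
Then $G$ has a tree-partition $(B_x:x\in V(T))$ with reach $c$ such that, for each node $x$:
\begin{enumerate}[(a)]
\item $1\leq|B_x|\leq8k\lambda$,
\item the depth of $x$ is less than $d(v)$ for each $v\in S\cap B_x$,
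\item $x$ has at most $4\lambda$ children, and
\item among the vertices in parts at descendants of $x$, at most $4k\lambda^c$ belong to $S$ or have a neighbour in a part at a proper ancestor of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|V(G)|$. Let $\omega(v):=\lambda^{-d(v)}$ for $v\in S$, and $\omega(v):=0$ otherwise. Apply Lemma~\ref{Separator} with $b=\ceil{2\lambda}-1$. This gives a set $Y$ with $1\leq|Y|\leq4k\lambda$, such that each component $C$ of $G-Y$ has $\omega(C)\leq2k/\lambda$ and at most $2k$ neighbours in $Y$. Let
\[S_1:=\{v\in S:d(v)=1\}\qquad\text{and}\qquad B:=S_1\cup Y.\]
Since $|S_1|=\lambda\,\omega(S_1)\leq4k\lambda$, we have $1\leq|B|\leq8k\lambda$.

Let $S':=(S\setminus B)\cup N_G(B)$. Define $d'(v):=d(v)-1$ for $v\in S\setminus B$, and $d'(v):=c$ for $v\in N_G(B)\setminus S$. So $d'$ takes values in $\{1,\dots,c\}$. Let $\omega'(v):=\lambda^{-d'(v)}$ for $v\in S'$, and $\omega'(v):=0$ otherwise. For each vertex of $B$, its neighbours in $S'\setminus S$ have total $\omega'$-weight at most $\lambda^c\lambda^{-c}=1$.

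Let $Q$ be a component of $G-B$, and let $C$ be the component of $G-Y$ containing $Q$. Each vertex of $B$ with a neighbour in $Q$ lies in $N_G(V(C))$ or in $S_1\cap V(C)$. Hence
\[\omega'(Q)\leq\lambda\,\omega(C-S_1)+|S_1\cap V(C)|+2k=\lambda\,\omega(C)+2k\leq4k.\]
Similarly,
\[\omega'(G-B)\leq\lambda\,\omega(G-S_1)+|S_1|+|Y|=\lambda\,\omega(G)+|Y|\leq8k\lambda.\]
Group the components of $G-B$ into as few subgraphs $G_1,\dots,G_m$ as possible, subject to $\omega'(G_i)\leq4k$ for each $i$. (If $B=V(G)$ then $m=0$, which covers the base case.) If $m\geq2$, then any two of these subgraphs have combined weight greater than $4k$, so $2km<8k\lambda$. In all cases $m\leq4\lambda$.

Apply induction to each $G_i$ with the set $S'\cap V(G_i)$ and the function $d'$, obtaining a tree-partition indexed by a rooted tree $T_i$. Form $T$ by making the roots of $T_1,\dots,T_m$ the children of a new root $r$, and let $B_r:=B$. By (b) for the trees $T_i$, each vertex $v\in S'$ lies in a part of depth at most $d'(v)$ in $T$. Since $N_G(B)\subseteq S'$, we obtain a tree-partition of $G$ with reach $c$. Since $d'(v)=d(v)-1$ on $S\setminus B$, it satisfies (b). Properties (a) and (c) have been checked at $r$, and hold elsewhere by induction. Property (d) holds at $r$ because $|S|\leq\lambda^c\omega(G)\leq4k\lambda^c$. At a node of $T_i$, the set counted in (d) for $T$ and $S$ equals the set counted for $T_i$ and $S'\cap V(G_i)$. So (d) holds there too.
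\end{proof}

\begin{proof}[Proof of Theorem~\ref{Reach}]
We may assume that $G$ is non-empty. Apply Lemma~\ref{Deadlines} with $\lambda=\Delta^{1/c}$ and $S=\emptyset$. Let $H$ be the graph on $V(T)$ that joins each node to its proper ancestors at distance at most $c$. Then $G$ is contained in $H\boxtimes K_m$, where $m=\floor{8k\lambda}$. Assigning to each node of $T$ its ancestors at distance at most $c$ gives a tree-decomposition of $H$ with width at most $c$.
\end{proof}

\subsection{Consequences}
\label{Consequences}

A tree-partition gives a tree-decomposition of spread $2$ by copying a vertex into the parent part whenever it has a neighbour there~\cite{DKKW,BGNR}. The same idea converts reach $c$ into spread $c+1$.

\begin{proof}[Proof of Theorem~\ref{SpreadUpper}]
We may assume that $G$ is non-empty. Apply Lemma~\ref{Deadlines} with $c=s-1$, $\lambda=\Delta^{1/c}$ and $S=\emptyset$. For $v\in B_y$, let $P_v$ be the path in $T$ from $y$ up to the highest node whose part contains $v$ or a neighbour of $v$. Then $P_v$ has at most $s$ nodes. Let $D_x:=\{v:x\in V(P_v)\}$. If $u\in B_x$ is adjacent to $v\in B_y$ and $x$ is an ancestor of $y$, then $u,v\in D_x$. So $(D_x:x\in V(T))$ is a tree-decomposition with spread at most $s$. Each vertex of $D_x$ lies in $B_x\cup N_G(B_x)$ or is counted in (d). Thus
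\[|D_x|\leq8k\lambda(\Delta+1)+4k\Delta\leq20k\lambda\Delta=20k\Delta^{s/(s-1)}.\qedhere\]
\end{proof}

Given a linear order of $V(G)$, two edges $uv$ and $u'v'$ are \defn{nested} if $u<u'<v'<v$. The \defn{queue-number} of $G$ is the least $b$ such that, for some order, $E(G)$ can be partitioned into $b$ sets with no nested pair. A vertex-colouring is \defn{nonrepetitive} if no path $(v_1,\dots,v_{2n})$ has $v_i$ and $v_{n+i}$ of the same colour for all $i\leq n$. The \defn{nonrepetitive chromatic number} $\pi(G)$ is the least number of colours in such a colouring. We use the following result of K\"undgen and Pelsmajer.

\begin{lem}[\cite{KP08}]
\label{Shadow}
Let $(V_0,V_1,\dots)$ be a partition of $V(G)$ such that the ends of each edge lie in the same set or in consecutive sets. Suppose that for each $i\geq1$, the neighbours in $V_{i-1}$ of each component of $G[V_i\cup V_{i+1}\cup\cdots]$ form a clique. Then $\pi(G)\leq4\max_i\pi(G[V_i])$.
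\end{lem}

\begin{proof}[Proof of Corollary~\ref{Logarithmic}]
Apply Lemma~\ref{Deadlines} with $\lambda=2$, $c=\ceil{\log\Delta}$ and $S=\emptyset$ to the given graph $G$. The parts have size at most $16(k+1)$. Replace each node $x$ by a path with vertex set $B_x$, hanging from the last vertex of the path that replaces the parent of $x$. This gives a rooted tree $L$ on $V(G)$, in which each edge of $G$ joins an ancestor and a descendant at distance at most $b:=16(k+1)(c+1)$. So $G$ has treebandwidth at most $b\in O(k\log\Delta)$.

Order $V(G)$ by depth in $L$, breaking ties by a depth-first preorder. Partition $E(G)$ into $b$ sets according to the distance in $L$ between the ends. Suppose that $uv$ and $u'v'$ are in the same set and $u<u'<v'<v$. Then $u$ and $u'$ have equal depth, as do $v$ and $v'$. All descendants of $u$ precede all descendants of $u'$ in the preorder, so $v<v'$, a contradiction. Thus the queue-number is at most $b$.

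Let $G'\supseteq G$ join each vertex to all its proper ancestors in $L$ at distance at most $b$. Let $V_i$ consist of the vertices with depth in $\{ib,\dots,ib+b-1\}$. Each component of $G'[V_i\cup V_{i+1}\cup\cdots]$ consists of the descendants of a vertex of depth $ib$. Its neighbours in $V_{i-1}$ are ancestors of that vertex, and so form a clique. Each path in $G'[V_i]$ has a unique vertex of least depth, so colouring $G'[V_i]$ by depth is nonrepetitive. By Lemma~\ref{Shadow}, $\pi(G)\leq\pi(G')\leq4b$.
\end{proof}

\subsection{Lower Bound}
\label{PartitionLower}

Each of our lower bounds starts with a graph of small treewidth, which is then thickened to gain the factor $k$. Distel et al.~\cite{DKKW} thicken by taking a cartesian product with a complete graph. We use expanders instead, so that $\Delta$ need not be large compared with $k$.

Let $G_0$ be a graph with no isolated vertex, let $q\geq1$ be an integer, and let $\delta\in(0,1]$. A \defn{$(q,\delta)$-thickening} of $G_0$ is a graph $G$ with a partition $(X_v:v\in V(G_0))$ of $V(G)$ into sets of size $q$, such that
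\[\tw(G)+1\leq q(\tw(G_0)+1),\qquad\Delta(G)\leq12\delta^{-2}\Delta(G_0),\]
and for each edge $uv$ of $G_0$, any two disjoint subsets of $X_u\cup X_v$ of size at least $\delta q$ are joined by an edge of $G$.

\begin{lem}
\label{Thickening}
For all such $G_0$, $q$ and $\delta$, there is a $(q,\delta)$-thickening $G$ of $G_0$. In any such thickening, for each edge $uv$ of $G_0$:
\begin{enumerate}[(a)]
\item if $A\subseteq X_u\cup X_v$ and $|A|\geq3\delta q$, then some component of $G[A]$ has at least $\delta q$ vertices, and
\item every tree-decomposition of $G$ has a bag that misses fewer than $3\delta q$ vertices of $X_u\cup X_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $r:=\ceil{5\delta^{-2}}$ independent uniformly random permutations of a set of size $2q$. Let $J$ be the simple graph joining each element to its images. Then $\Delta(J)\leq2r\leq12\delta^{-2}$. Two given disjoint sets of size at least $\delta q$ have no edge between them with probability at most $(1-\delta/2)^{\delta qr}\leq e^{-5q/2}$. There are at most $9^q<e^{5q/2}$ pairs of disjoint sets. So for some outcome $J$, every such pair is joined. Construct $G$ by placing a copy of $J$ on $X_u\cup X_v$ for each edge $uv$ of $G_0$. The degree bound is immediate. The treewidth bound follows by replacing $v$ by $X_v$ in each bag of a tree-decomposition of $G_0$.

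Now suppose that $A\subseteq X_u\cup X_v$ is partitioned into sets of size less than $\delta q$, with no edge between distinct sets. Then $|A|<3\delta q$. Otherwise, some union $A'$ of these sets has $\delta q\leq|A'|<2\delta q$, and $A'$ and $A\setminus A'$ contradict the definition of a thickening. This proves (a).

For (b), consider an edge $e$ of the tree $T$ indexing the decomposition. For each component of $T-e$, take the set of vertices in $X_u\cup X_v$ that appear only in bags of that component. These two sets are disjoint with no edge between them, so one of them has size less than $\delta q$. Orient $e$ away from such a side. Some node $x$ has no outgoing edge. The sets associated with the components of $T-x$ partition $(X_u\cup X_v)\setminus B_x$ as in the previous paragraph, which proves (b).
\end{proof}

The graphs $A_i$ below are a standard example in clustered colouring; see~\cite{LMST08,Wood18}. The last step of the construction forces one more colour while increasing the degree bound only by a constant factor.

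\begin{lem}
\label{ColourExample}
For all integers $c,n\geq1$, there is a graph $G_0$ with no isolated vertex, $\tw(G_0)\leq c+1$ and $\Delta(G_0)\leq2n^c$, such that every $(c+1)$-colouring of $G_0$ has a monochromatic connected subgraph with at least $n$ vertices.
\end{lem}

\begin{proof}
Let $A_1$ be the $n$-vertex path. Let $A_{i+1}$ consist of $n-1$ disjoint copies of $A_i$ and one more vertex adjacent to all the others. Then $|V(A_i)|\leq n^i$ and $\tw(A_i)\leq i$. Every $i$-colouring of $A_i$ has a monochromatic connected subgraph with $n$ vertices. This is clear for $i=1$. For $i\geq2$, either the colour of the dominant vertex appears in every copy of $A_{i-1}$, giving a monochromatic star, or induction applies to some copy.

To construct $G_0$, add one vertex $v_0$ in round $0$. In each round $j\in\{1,\dots,n\}$, for each vertex $v$ added in round $j-1$, add a copy $A(v)$ of $A_c$ and join $v$ to all of its vertices. Each vertex has degree at most $n^c+(n^c-1)+1=2n^c$. Each block of $G_0$ is contained in $A_c$ plus a dominant vertex, so $\tw(G_0)\leq c+1$.

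Consider a $(c+1)$-colouring of $G_0$. For $j=0,\dots,n-1$, choose if possible a vertex $v_{j+1}$ in $A(v_j)$ with the colour of $v_0$. If this always succeeds, then $(v_0,\dots,v_n)$ is a monochromatic path. Otherwise some $A(v_j)$ uses at most $c$ colours, and the first paragraph applies.
\end{proof}

For small $\Delta$ we use the following fact, here and later:
\begin{equation}
\label{Subcubic}
\text{for each $k\geq1$, some graph of maximum degree at most $3$ has treewidth $k$.}
\end{equation}
To see this, delete vertices one at a time from a large wall; each deletion lowers the treewidth by at most $1$.

\begin{proof}[Proof of Theorem~\ref{ReachLower}]
Let $a:=216(c+1)^2$. Since $c+1\leq2^c$, we have $a^{1/c}\leq864$. If $\Delta<a$, then $\Delta^{1/c}\leq864$, and the graph from \eqref{Subcubic} suffices because $\tw(G)+1\leq(c+1)\tpw_c(G)$.

Now assume that $\Delta\geq a$. Let
\[n:=\floor{(\Delta/a)^{1/c}},\qquad q:=\floor*{\frac{k+1}{c+2}},\qquad\delta:=\frac{1}{3(c+1)}.\]
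Then $n,q\geq1$. Let $G$ be a $(q,\delta)$-thickening of the graph $G_0$ from Lemma~\ref{ColourExample}. So $\tw(G)\leq k$ and $\Delta(G)\leq an^c\leq\Delta$.

Consider a $(c+1)$-colouring of $G$. For each $v\in V(G_0)$, some colour appears on at least $3\delta q$ vertices of $X_v$. By Lemma~\ref{Thickening}(a), $X_v$ contains a monochromatic connected set $M_v$ of size at least $\delta q$. Give $v$ the colour of $M_v$. If $uv\in E(G_0)$, then an edge of $G$ joins $M_u$ and $M_v$. So by Lemma~\ref{ColourExample}, $G$ has a monochromatic connected subgraph whose order is at least
\[n\delta q\geq\frac{\Delta^{1/c}}{1728}\cdot\frac{k+1}{6(c+1)(c+2)}.\]
This also bounds $\tpw_c(G)$, since $G$ is $(c+1)$-colourable with clustering $\tpw_c(G)$.
\end{proof}

\section{Small-Spread Lower Bound}
\label{SpreadLowerSection}

This section proves Theorem~\ref{SpreadLower} in three steps. We first construct a small graph whose vertices have levels, where adjacent vertices have nearby levels, but small spread forces two distant levels into one bag. We then replace each vertex by a number of copies that is exponential in its level. This turns level differences along edges into degrees, and level differences within bags into bag sizes. Finally we thicken the result.

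\begin{lem}
\label{Template}
Let $s\geq2$ and $t\geq1$ be integers, and let $\alpha:=1+1/(s-1+1/t)$. There is a connected graph $F$ with $2s(t+1)+1$ vertices and $\Delta(F)\leq2s+2$, and a function $\ell:V(F)\to\mathbb{R}_{\geq0}$, such that:
\begin{enumerate}[(a)]
\item $|\ell(u)-\ell(v)|\leq1$ for each edge $uv$ of $F$, and
\item every tree-decomposition of $F$ with spread at most $s$ has a bag containing vertices $u,v$ with $\ell(v)-\ell(u)\geq\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho:=\alpha-1$ and $\mu:=\rho/t$. Then $(s-1)\rho+\mu=1$. The vertices of $F$ are $x_0$, together with $a_{j,i}$ and $y_{j,i}$ for $j\in\{0,\dots,t\}$ and $i\in\{0,\dots,s-1\}$. For $j\in\{1,\dots,t\}$, let $x_j$ be another name for $y_{j-1,0}$. Let $F$ be the union of the triangles
\[Q_{j,i}:=\{x_j,a_{j,i},y_{j,i}\}.\]
Each vertex is in at most $s+1$ of these triangles, so $\Delta(F)\leq2s+2$. Define
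\[\ell(a_{j,i}):=j\mu+i\rho,\qquad\ell(y_{j,i}):=j\mu+i\rho+1,\qquad\ell(x_j):=j\mu+(s-1)\rho.\]
This is consistent, since $j\mu+(s-1)\rho=(j-1)\mu+1$. We have $\ell(a_{j,i})\leq\ell(x_j)\leq\ell(y_{j,i})$, which gives (a).

Suppose that some tree-decomposition of $F$ with spread at most $s$ violates (b). Every clique lies in a bag, so we may choose a node $z_{j,i}$ whose bag contains $Q_{j,i}$. Call $j\mu+i\rho$ the \defn{offset} of $Q_{j,i}$. Two triangles whose offsets differ by at least $\rho$ contain vertices whose levels differ by at least $1+\rho=\alpha$, so they do not lie in a common bag.

Fix $j\in\{1,\dots,t\}$. It follows that $z_{j,0},\dots,z_{j,s-1}$ are distinct. So these are all the nodes whose bags contain $x_j$. Since $x_j\in Q_{j-1,0}$, we have $z_{j-1,0}=z_{j,i}$ for some $i$. The offsets of $Q_{j-1,0}$ and $Q_{j,i}$ differ by $\mu+i\rho$, which forces $i=0$. Hence $z_{0,0}=z_{1,0}=\dots=z_{t,0}$. But the offsets of $Q_{0,0}$ and $Q_{t,0}$ differ by $t\mu=\rho$, a contradiction.
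\end{proof}

\begin{lem}
\label{Unfolding}
Let $s$, $t$ and $\alpha$ be as in Lemma~\ref{Template}, let $n:=2s(t+1)+1$, and let $R\geq1$ be real. There is a graph $G_0$ with no isolated vertex, $\tw(G_0)\leq n-1$ and $\Delta(G_0)\leq4(s+1)R$, such that every tree-decomposition of $G_0$ with spread at most $s$ has a bag of size at least $R^\alpha/(sn^2)$.
\end{lem}

\begin{proof}
Take $F$ and $\ell$ from Lemma~\ref{Template}, and let $L(v):=\floor{\ell(v)\log R}$. The vertices of $G_0$ are the pairs $(v,\sigma)$, where $v\in V(F)$ and $\sigma$ is a binary string of length $L(v)$. Join $(u,\sigma)$ and $(v,\tau)$ if $uv\in E(F)$ and one of $\sigma,\tau$ is a prefix of the other. No vertex is isolated. For each edge $uv$ of $F$ we have $2^{|L(u)-L(v)|}\leq2R$, so $\Delta(G_0)\leq2R\,\Delta(F)\leq4(s+1)R$.

Let $\Sigma$ be the set of binary strings of length $\max_vL(v)$. For $\sigma\in\Sigma$ and $v\in V(F)$, let $v^\sigma$ be the vertex of $G_0$ consisting of $v$ and the prefix of $\sigma$ of length $L(v)$. The set $F^\sigma:=\{v^\sigma:v\in V(F)\}$ induces a copy of $F$, and each edge of $G_0$ lies in some $F^\sigma$. The strings with a given prefix are consecutive in lexicographic order. So the sets $F^\sigma$, in this order, form a tree-decomposition indexed by a path, and $\tw(G_0)\leq n-1$.

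Consider a tree-decomposition of $G_0$ with spread at most $s$ and largest bag size $\beta$. Each vertex shares a bag with at most $s\beta$ vertices. Choose $\sigma\in\Sigma$ uniformly at random. Let $u,v\in V(F)$ satisfy $\ell(v)-\ell(u)\geq\alpha$, so in particular $L(v)\geq L(u)$. Conditioned on $u^\sigma$, the vertex $v^\sigma$ is uniformly distributed on a set of size $2^{L(v)-L(u)}\geq R^\alpha/2$. So $u^\sigma$ and $v^\sigma$ share a bag with probability at most $2s\beta/R^\alpha$.

Restricting the tree-decomposition to $F^\sigma$ and applying Lemma~\ref{Template}(b) shows that, for every $\sigma$, this event occurs for some such pair $u,v$. There are at most $n^2/2$ pairs. By the union bound, $1\leq n^2s\beta/R^\alpha$.
\end{proof}

The last step must preserve the spread exactly, since $\alpha$ depends on it.

\begin{lem}
\label{Projection}
Let $G$ be a $(q,\delta)$-thickening of $G_0$, where $\delta=1/(6s+6)$. If $G$ has a tree-decomposition with spread at most $s$ and bags of size at most $\beta$, then $G_0$ has a tree-decomposition with spread at most $s$ and bags of size at most $2\beta/q$.
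\end{lem}

\begin{proof}
Let $(B_x:x\in V(T))$ be the given tree-decomposition. By Lemma~\ref{Thickening}(b), for each edge $e=uv$ of $G_0$ there is a node $x_e$ whose bag misses fewer than $3\delta q$ vertices of $X_u\cup X_v$. For $v\in V(G_0)$, let $T_v$ be the smallest subtree of $T$ that contains $x_e$ for every edge $e$ incident to $v$. The sets $B'_x:=\{v:x\in V(T_v)\}$ form a tree-decomposition of $G_0$.

Each node $x$ of $T_v$ lies on the path between $x_e$ and $x_f$ for some edges $e,f$ incident to $v$, possibly equal. Thus $B_x\supseteq B_{x_e}\cap B_{x_f}$, and
\[|X_v\setminus B_x|<6\delta q=\frac{q}{s+1}.\]
If $T_v$ had at least $s+1$ nodes, then some vertex of $X_v$ would lie in $s+1$ bags. So $v$ has spread at most $s$. Also $|X_v\cap B_x|\geq q/2$ for each $v\in B'_x$, which gives $|B'_x|\leq2\beta/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SpreadLower}]
Let $R:=\Delta/(1728(s+1)^3)$, and note that $\alpha\leq2$. If $R<1$, then $\Delta^\alpha\in O(s^6)$, and the bound $W(k,\Delta,s)\geq k$ from \eqref{Subcubic} suffices.

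Otherwise, take $G_0$ and $n$ from Lemma~\ref{Unfolding}. Then $n\leq4st+1\leq k+1$. Let $q:=\floor{(k+1)/n}\geq k/(2n)$, and let $G$ be a $(q,1/(6s+6))$-thickening of $G_0$. Then $\tw(G)\leq k$ and
\[\Delta(G)\leq432(s+1)^2\cdot4(s+1)R=\Delta.\]
By Lemmas~\ref{Unfolding} and~\ref{Projection}, every tree-decomposition of $G$ with spread at most $s$ has a bag of size at least
\[\frac q2\cdot\frac{R^\alpha}{sn^2}\geq\frac{kR^\alpha}{4sn^3}\in\Omega\Big(\frac{k\Delta^\alpha}{s^{10}t^3}\Big).\]
Since $G$ has an edge, the width is at least half the largest bag size.
\end{proof}

\section{Large Spread and Sublinear Width}
\label{LargeSpreadSection}

This section proves Theorem~\ref{LargeSpread}. As in the work of Wood~\cite{Wood25}, a vertex pays for staying in the decomposition by bringing in new neighbours. As in the work of Bodlaender et al.~\cite{BGNR}, a counter allows it to postpone paying. We weight the counters exponentially, as in Lemma~\ref{Deadlines}. A vertex then waits for $O(1+\log p)$ steps just once, after which it pays with $p$ neighbours at every step.

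\begin{proof}[Proof of Theorem~\ref{LargeSpread}]
Let $h$ be the least integer with $(\frac54)^h\geq14p$. Then $(\frac54)^h\leq\frac{35}{2}p$ and $h\leq4\log p+13$. An \defn{instance} is a triple $(G',S,d)$, where $G'$ is a non-empty induced subgraph of $G$, $S\subseteq V(G')$, and $d:S\to\{0,\dots,h\}$ satisfies
\[\sum_{v\in S}(\tfrac45)^{d(v)}\leq12k.\]
In particular, $|S|\leq210kp$. By recursion on $|V(G')\setminus S|$, we construct a rooted tree-decomposition of $G'$ whose root bag contains $S$.

Give each $v\in S$ weight $(\frac45)^{d(v)}$, and give the other vertices weight $0$. By Lemma~\ref{Separator} with $b=1$, there is a set $Y$ of at most $k$ vertices such that each component of $G'-Y$ has weight at most $6k$. Group these components into two vertex sets $V_1$ and $V_2$, each of weight at most $8k$. To do this, if some component has weight at least $4k$, then let it be $V_1$. Otherwise, add components to $V_1$ until its weight reaches $4k$ or none remain.

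Call $v$ \defn{active} at this step if $v\in Y$, or if $v\in S$ and $d(v)=0$. At most $13k$ vertices are active. For each active vertex, select $p$ of its neighbours in $V(G')\setminus(S\cup Y)$, or all of them if there are fewer than $p$. Also select one arbitrary vertex of $V(G')\setminus(S\cup Y)$ if there is one. Let $Z$ be the set of selected vertices, so $|Z|\leq14kp$. The root bag is
\[B:=S\cup Y\cup Z,\qquad\text{with}\quad|B|\leq210kp+k+14kp\leq225kp.\]
For $v\in B$, let $d'(v):=0$ if $v$ is active, $d'(v):=h$ if $v\in Z$, and $d'(v):=d(v)-1$ otherwise.

For each $i\in\{1,2\}$ such that $U_i:=V_i\setminus B$ is non-empty, let $S_i:=N_{G'}(U_i)$ and $G_i:=G'[U_i\cup S_i]$. Then $S_i\subseteq(S\cap V_i)\cup Y\cup Z$, so
\[\sum_{v\in S_i}(\tfrac45)^{d'(v)}\leq\tfrac54\cdot8k+k+14kp\,(\tfrac45)^h\leq12k.\]
Thus $(G_i,S_i,d'|_{S_i})$ is an instance. Since $U_i\neq\emptyset$, we have $Z\neq\emptyset$, and so $|U_i|<|V(G')\setminus S|$. Decompose this instance recursively, and make its root a child of the current node. The sets $U_1$ and $U_2$ partition $V(G')\setminus B$ with no edge between them, and $V(G_i)\cap B=S_i$. So we obtain a tree-decomposition of $G'$.

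Apply this construction to $G$ with $S=\emptyset$, and consider the subtree $T_v$ of nodes whose bags contain a vertex $v$. If $v$ is active at a node, then it is active at all descendants of that node in $T_v$. If $v$ is not active at a node of $T_v$, then $v\notin Y$ there, so that node has at most one child in $T_v$. Hence the nodes of $T_v$ at which $v$ is not active form a path starting at the top of $T_v$. Along this path, $v$ is first in $Z$ and then has counters $h,h-1,\dots$, all of them positive. So the path has at most $h+1$ nodes.

The remaining nodes of $T_v$, if any, form a rooted tree in which each node has at most two children. At each node $x$ of this tree that has a child in $T_v$, the vertex $v$ is active and has a neighbour in $G'-B$. So $p$ neighbours of $v$ were selected at $x$, and $x$ is the highest node whose bag contains any one of them. There are therefore at most $\deg(v)/p$ such nodes, and the tree has at most $2\deg(v)/p+1$ nodes. In total, $v$ has spread at most $2\deg(v)/p+h+2$, as required.
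\end{proof}

A thickened star gives the matching lower bound.

\begin{lem}
\label{Star}
For all integers $k\geq1$, $\Delta\geq3$ and $s\geq2$, we have $W(k,\Delta,s)\in\Omega(k+k\Delta/s)$.
\end{lem}

\begin{proof}
By \eqref{Subcubic}, $W(k,\Delta,s)\geq k$. So we may assume that $n:=\floor{\Delta/432}\geq1$. Let $q:=\floor{(k+1)/2}$, and let $G$ be a $(q,\frac16)$-thickening of the star $K_{1,n}$ with centre $v$. Then $\tw(G)\leq k$ and $\Delta(G)\leq\Delta$.

Consider a tree-decomposition of $G$ with spread at most $s$ and largest bag size $\beta$. By Lemma~\ref{Thickening}(b), for each leaf $u$ we may choose a bag containing at least $q/2$ vertices from each of $X_u$ and $X_v$. No bag is chosen for more than $2\beta/q$ leaves. So at least $nq/(2\beta)$ bags each contain at least half of $X_v$, and some vertex of $X_v$ has spread at least $nq/(4\beta)$. Hence $\beta\geq nq/(4s)\in\Omega(k\Delta/s)$.
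\end{proof}

\begin{proof}[Proof of Corollary~\ref{Summary}]
First suppose that $s\geq8\log\Delta+30$. Let $p:=\ceil{4\Delta/s}\leq\Delta$. Then $2\Delta/p\leq s/2$ and $4\log p+15\leq s/2$. So Theorem~\ref{LargeSpread} and Lemma~\ref{Star} give $W(k,\Delta,s)\in\Theta(k+k\Delta/s)$. Since $\Delta^{1/(s-1)}\leq2$, this proves both statements for such $s$.

Now suppose that $s<8\log\Delta+30$. Let $t:=\ceil{\log\Delta}$, so $4st\leq C\log^2\Delta$ for a suitable constant $C$. The exponent $\alpha$ in Theorem~\ref{SpreadLower} is at least $s/(s-1)-1/t$, which gives $\Delta^\alpha\geq\frac12\Delta^{s/(s-1)}$. As $s,t\in O(\log\Delta)$, the second statement follows from Theorems~\ref{SpreadUpper} and~\ref{SpreadLower}.
\end{proof}

Two questions remain. First, our examples approach the exponent $s/(s-1)$ as $k$ grows, whereas for $s=2$ it is attained at $k=2$~\cite{DKKW}. For $s\geq3$, what is the optimal exponent for each fixed $k$, and can Theorem~\ref{SpreadUpper} be improved by a logarithmic factor? Second, Theorems~\ref{Reach} and~\ref{ReachLower} differ by a factor of order $c^2$, which matters when $c$ grows with $\Delta$. For $k\geq\log\Delta$, they place the least $c$ that guarantees $\tpw_c(G)\in O(k)$ between $\Omega(\log\Delta/\log\log\Delta)$ and $O(\log\Delta)$. What is its true order?

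{\fontsize{11pt}{12pt}\selectfont
}
\end{document}
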